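\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bx}{Box}

\title{The average rank of the Jacobians of non-hyperelliptic curves of genus $3$ and $4$}
\author{Claude}
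\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We order all non-hyperelliptic curves of genus $4$ over $\Q$, without marked points, by the height of their invariants. We prove that the average rank of their Jacobians is at most $3/2$, that $100\%$ of them have a rational point, and that a positive proportion have exactly one. The same holds in genus $3$. The key step is an asymptotic count of these curves. It shows that almost all of them lie in the family attached to the simple singularity $E_8$ (respectively $E_6$), where Laga's bounds for $2$-Selmer groups apply.
\end{abstract}

\tableofcontents

\section{Introduction}

Bhargava and Shankar \cite{BS} proved that elliptic curves over $\Q$, ordered by the height of their invariants, have bounded average rank. Their method was carried over to hyperelliptic curves by Bhargava and Gross \cite{BG} and others; see \cite{BSW} for results over all global fields. For non-hyperelliptic curves, Laga bounded the average size of the $2$-Selmer group in three families: plane quartics with a rational hyperflex \cite{La1}, plane quartics with a rational flex, and genus-$4$ curves with a rational point of Weierstrass semigroup $\langle3,5\rangle$ \cite{La2}. Each of these families comes with a coregular representation that parametrizes its Selmer elements. No such representation is known for all curves of genus $3$ or $4$, and the last family has codimension $2$ in $M_4$.

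\subsection{Statement of results}

In this paper we bound the average rank over the set of \emph{all} non-hyperelliptic curves over $\Q$ of genus $g\in\{3,4\}$.

Such a curve $C$ is described by a single form $F$, unique up to scaling and linear substitution. If $g=3$, then $F$ is the ternary quartic defining the canonical model. If $g=4$, the canonical model is cut out by a quadric $Q$ and a cubic $K$ in $x_1,\dots,x_4$, and $F$ is the quinary cubic $x_0Q+K$. Let $n$ be the number of variables of $F$. Fix homogeneous generators $I_j$, with integer coefficients, of the ring of $\SL_n$-invariants of such forms. The \emph{height} of $C$ is
\[
H(C)=\min_F\ \max_j |I_j(F)|^{1/\deg I_j},
\]
where $F$ runs over the forms with integer coefficients that describe $C$. For Weierstrass cubics this recipe gives $\max(|c_4|^{1/4},|c_6|^{1/6})$, a power of the naive height. In genus $3$ the $I_j$ can be taken to be the Dixmier--Ohno invariants. In genus $4$ the corresponding compactification of moduli is the GIT quotient of the Chow variety of canonical curves \cite{CJL}.

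Let $\cC(X)$ be the set of $\Q$-isomorphism classes of non-hyperelliptic curves of genus $g$ with $H(C)\le X$. Write $J_C$ for the Jacobian of $C$.

\begin{theorem}\label{thm:rank}
For $g=3$ and for $g=4$,
\[
\limsup_{X\to\infty}\frac{\sum_{C\in\cC(X)}\rk J_C(\Q)}{\#\cC(X)}\le\frac32 .
\]
The same bound holds for the average of $\dim_{\F_2}\Sel_2J_C$. For each fixed $A$, the average of $\min(A,\#\Sel_2J_C)$ has limit superior at most $3$.
\end{theorem}

A curve of rank at least $g$ has $\#\Sel_2J_C\ge 2^g$. Taking $A=2^g$ gives:

\begin{corollary}
Chabauty's condition $\rk J_C(\Q)<g$ holds on a set of lower density at least $13/15$ if $g=4$, and at least $5/7$ if $g=3$.
\end{corollary}

Our second result concerns the rational points of the curves themselves.

\begin{theorem}\label{thm:points}
For $g=3$ and for $g=4$, the proportion of $C\in\cC(X)$ with a rational point tends to $1$. The proportion with exactly one rational point has positive limit inferior.
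\end{theorem}

Both theorems rest on the following count. Consider the curves $C_b$, indexed by $b=(p_i)$, with affine equations
\begin{align}
y^3&=x^4+(p_2x^2+p_5x+p_8)y+p_6x^2+p_9x+p_{12} &&(g=3),\label{eq:E6}\\
y^3&=x^5+(p_1x^3+p_4x^2+p_7x+p_{10})y+p_6x^3+p_9x^2+p_{12}x+p_{15} &&(g=4).\label{eq:E8}
\end{align}
These are the families of type $E_6$ and $E_8$ of \cite{La1,La2}.

\begin{theorem}\label{thm:count}
There are constants $c_3,c_4>0$ for which the following hold.
\begin{enumerate}
\item If $g=4$, then $\#\cC(X)\sim c_4X^{160/3}$. All but $O(X^{155/3}(\log X)^4)$ of these curves have an equation \eqref{eq:E8} over $\Q$.
\item If $g=3$, then $\#\cC(X)\sim c_3X^{63/4}$. All but $O(X^{15})$ of these curves have an equation \eqref{eq:E6} over $\Q$.
\end{enumerate}
\end{theorem}

Thus a proper closed subvariety of $M_g$ carries almost all curves of bounded height. This limits what our theorems say. We do not bound the average rank on the complement of that subvariety, nor the untruncated average of $\#\Sel_2J_C$. Nor do we treat quartics ordered by their coefficients, for which Poonen and Voloch \cite{PV} predict that $0\%$ have a rational point. In genus $3$, a weaker statement survives the removal of any closed subvariety.

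\begin{theorem}\label{thm:open}
Let $g=3$, and let $\mathcal U\subset M_3$ be a nonempty open subset that contains no quartic with a hyperflex. The number of $C\in\cC(X)$ lying in $\mathcal U$ is $\asymp X^{15}$. A positive proportion of these curves have a rational point and satisfy $\rk J_C(\Q)\le2$.
\end{theorem}

\subsection{Methods}

We count $\SL_n(\Z)$-orbits of integral forms using Bhargava's averaging method \cite{Bha}. The representations are not coregular, a feature shared with the binary forms treated in \cite{BY}. The cusp of the fundamental domain is usually discarded; for a count carried out inside a cusp see \cite{SSSV}. Here the cusp exceeds the main body by a power of $X$. The proof has three steps.

First we locate the heaviest part of the cusp. Each point of the cusp determines a box of forms, and the logarithm of its contribution is bounded by a convex piecewise linear function. Smoothness of the curve confines this function to a few polyhedral cones. We show that its normalized maximum is attained on a single ray, near which every form has the shape \eqref{eq:E6} or \eqref{eq:E8}. In genus $4$ the forms lie on the discriminant hypersurface, where we cannot count lattice points. This does no harm: away from the extremal ray we can afford to count all cubics in the box, and near it they are all singular.

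Next we compare $H(C_b)$ with the height of $b$. Their ratio is unbounded after any normalization, both because \eqref{eq:E6} and \eqref{eq:E8} need not be minimal models and because the invariants vanish at some nonzero real $b$. We prove a uniform estimate for the number of curves where the discrepancy is large.

Finally we apply Laga's theorems, which are our only source of Selmer averages. Since the rank is logarithmic in the size of the Selmer group, the uniform estimate controls the curves of large discrepancy. For Theorem \ref{thm:points} we also apply the method of Poonen and Stoll \cite{PS} to the family \eqref{eq:E8}; for \eqref{eq:E6} this was done in \cite{La1}.

\subsection{Organization}

Section \ref{sec:setup} introduces the forms and the two families, and states the results we use from \cite{La1,La2}. Section \ref{sec:models} studies forms with many vanishing coefficients. The counting is done in \S\ref{sec:counting}. Theorems \ref{thm:rank}, \ref{thm:count} and \ref{thm:open} are proved in \S\ref{sec:main}, and Theorem \ref{thm:points} in \S\ref{sec:points}.

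\subsection{Notation and conventions}

We treat both genera together, using the following data.
\[
\begin{array}{c|c|c|c|c|c}
g&n&d&r=(r_0,\dots,r_{n-1})&\nu&T=X^{n/2d}\\ \hline
3&3&4&(-1,0,3)&42&X^{3/8}\\
4&5&3&(-4,-1,0,2,5)&64&X^{5/6}
\end{array}
\]
Let $V$ be the space of forms of degree $d$ in $x_0,\dots,x_{n-1}$. A monomial is written as its nondecreasing string of indices $m=i_1\cdots i_d$, so that $014$ means $x_0x_1x_4$. Its coefficient in $F$ is $F_m$, and $\|F\|=\max|F_m|$. We write $m\preceq m'$ if $i_k\le i_k'$ for all $k$.

For $w\in\R^n$ put $m(w)=w_{i_1}+\dots+w_{i_d}$, $\sigma(w)=\sum w_i$ and $|w|=\max|w_i|$. Note that $\sigma(r)=2$. The standard basis of $\R^n$ is $e_0,\dots,e_{n-1}$. Implied constants may depend on the choice of the $I_j$, and always $X\ge2$.

\section{Setup}\label{sec:setup}

\subsection{Forms and heights}

Let $k$ be a field of characteristic $0$. If $g=3$, let $\cV(k)\subset V(k)$ consist of the smooth quartics, and let $C_F$ be the curve $F=0$.

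If $g=4$, let $\cV(k)$ consist of the forms that are $\GL_5(k)$-equivalent to some $x_0Q+K$ for which $Q=K=0$ is a smooth complete intersection $C_F\subset\PP^3$. The only singular point of $x_0Q+K=0$ is $e_0$. Indeed, at any other one we would have $Q=K=0$ and $x_0\nabla Q+\nabla K=0$, giving a singular point of $C_F$. So the singular point of $F$ is rational, $C_F$ is the scheme of lines on the cubic through that point, and membership of $\cV$ can be tested over $\bar k$. The quadric $Q$ has rank at least $3$, and if the rank is $3$ then $K$ does not vanish at its vertex. The singularity is therefore of type $A_1$ or $A_2$; see \cite[\S1.2]{CJL}.

Every $F\in\cV$ is stable for $\SL_n$. For smooth quartics this is classical. For cubic threefolds with only singularities of types $A_1,\dots,A_4$ it is a theorem of Allcock \cite{All}. Hence $\varphi(F)=\max_j|I_j(F)|^{1/\deg I_j}$ is positive on $\cV(\R)$. It satisfies
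\begin{equation}\label{eq:phi}
\varphi(\lambda F\circ\gamma)=|\lambda|\,|\det\gamma|^{d/n}\varphi(F).
\end{equation}
A \emph{model} of $C$ is a form $F\in\cV(\Q)\cap V(\Z)$ with $C_F\simeq C$. It is \emph{minimal} if $\varphi(F)=H(C)$. Minimal models exist because $\varphi(V(\Z))$ has only finitely many elements below any bound.

\begin{lemma}\label{lem:KN}
For each $F\in\cV(\R)$ there is $\gamma\in\SL_n(\R)$ with $\|F\circ\gamma\|\ll\varphi(F)$.
\end{lemma}
\begin{proof}
The forms of least norm in their $\SL_n(\R)$-orbit make up a closed cone. A real form on which all invariants vanish is contracted to $0$ by a real cocharacter \cite{Kem}, so $\varphi$ is positive on the nonzero elements of this cone. By compactness, $\|\cdot\|\ll\varphi$ on the cone. The complex orbit of $F$ is closed, and the real orbit is a union of connected components of its real locus. So the real orbit is closed and meets the cone.
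\end{proof}

\subsection{Two families of curves}

Let $\cE\subset\Z^{2g}$ be the set of $b=(p_i)$ for which \eqref{eq:E6}, respectively \eqref{eq:E8}, is smooth. Write $P_\infty$ for the point at infinity of $C_b$ and $J_b$ for its Jacobian. Put
\[
\lambda\cdot b=(\lambda^ip_i),\qquad \hgt(b)=\max|p_i|^{1/i}.
\]
The indices $i$ add up to $\nu$. Let $\cE_{\min}$ be the set of $b\in\cE$ that do not lie in $q\cdot\Z^{2g}$ for any prime $q$.

The curve $C_b$ has a standard model $F_b$. For $g=3$ it is
\[
F_b=x_0^3x_2-x_1^4-x_0x_2(p_2x_1^2+p_5x_1x_2+p_8x_2^2)-x_2^2(p_6x_1^2+p_9x_1x_2+p_{12}x_2^2).
\]
For $g=4$ we use the canonical coordinates $(x_1,x_2,x_3,x_4)=(x^2,y,x,1)$ and put
\begin{align*}
F_b={}&x_0(x_3^2-x_1x_4)+x_2^3-x_1^2x_3-x_2(p_1x_1x_3+p_4x_3^2+p_7x_3x_4+p_{10}x_4^2)\\
&-(p_6x_3^3+p_9x_3^2x_4+p_{12}x_3x_4^2+p_{15}x_4^3).
\end{align*}
In both cases the curve has a single point at infinity, which is smooth in every characteristic, and
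\begin{equation}\label{eq:scale}
F_{\lambda\cdot b}=F_b\circ\diag(\lambda^{r_i}),\qquad \varphi(F_{\lambda\cdot b})=|\lambda|^{2d/n}\varphi(F_b).
\end{equation}

\begin{lemma}\label{lem:two}
There is a proper Zariski closed subset $Z\subset\mathbb A^{2g}$, stable under scaling, with the following property. If $b\in\cE_{\min}\setminus Z$, then exactly two $b'\in\cE_{\min}$ satisfy $C_{b'}\simeq C_b$, namely $b$ and $(-1)\cdot b$.
\end{lemma}
\begin{proof}
The functions $x,y$ have poles of orders $3,g+1$ at $P_\infty$, and the equation has no terms $xy^2$, $y^2$, $x^g$. So the pointed curve determines $(x,y)$ up to $(\lambda^3x,\lambda^{g+1}y)$, and determines $b$ up to scaling by $\lambda\in\Q^\times$. Minimality forces $\lambda=\pm1$. We include in $Z$ the fixed locus of $-1$. It remains to see that for general $b$, no point other than $P_\infty$ has semigroup $\langle3,g+1\rangle$.

If $g=3$, such a point is a second hyperflex. Geometrically, a quartic with two hyperflexes has an equation $x^4+yz\,q(x,y,z)=0$. These depend on at most $4$ moduli, while our family has $5$.

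If $g=4$, the curve lies on a quadric cone, so $x$ defines its only $g^1_3$. A second such point is then a point of total ramification of $x$. Writing \eqref{eq:E8} as $y^3=a_1(x)y+a_0(x)$, this forces the resultant of $a_0$ and $a_1$ to vanish.
\end{proof}

\subsection{Selmer groups in the two families}

A \emph{congruence class} is a coset of $N\Z^{2g}$ in $\Z^{2g}$, for some $N\ge1$. Upper bounds for averages always refer to the limit superior.

\begin{theorem}[Laga]\label{thm:laga}
Let $U$ be a congruence class. When $\cE\cap U$ is ordered by $\hgt$, the average of $\#\Sel_2J_b$ is at most $3$.
\end{theorem}

For $g=3$ this is \cite[Theorem 1.1]{La1}. For $g=4$ it is the case $E_8$ of \cite[Theorem 1.3]{La2} and the sentence following it; the indices of the $p_i$ there are twice ours.

We also use two local refinements, which come from the same proof. Call $h\colon\R^{2g}\to\R_{\ge0}$ a \emph{height function} if it is continuous, vanishes only at $0$, and satisfies $h(\lambda\cdot b)=|\lambda|h(b)$.

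\begin{proposition}\label{prop:local}
\begin{enumerate}
\item Theorem \ref{thm:laga} holds with $\hgt$ replaced by any height function.
\item Suppose that $C_b$ is smooth on the closure of $U$ in $\Z_2^{2g}$. Let $\Sigma_b\subset J_b(\Q_2)/2J_b(\Q_2)$ be a locally constant family of subsets over this closure, each of relative size $\beta$. Then the average over $b\in U$ of the number of nonzero elements of $\Sel_2J_b$ that localize into $\Sigma_b$ is at most $2\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
In \cite[\S\S5--6]{La1} and \cite[\S\S8--9]{La2}, nonzero Selmer elements are counted as irreducible integral orbits, weighted by a product of locally constant $p$-adic weights. The resulting upper bound is the Tamagawa number $2$ times a product over all places $v$ of the integrals
\[
\int\frac{\#(J_b(\Q_v)/2J_b(\Q_v))}{\#J_b(\Q_v)[2]}\,db .
\]
For Part 2, restrict the weight at $2$ to the orbits coming from $\Sigma_b$. It remains locally constant, and the integral at $2$ is multiplied by $\beta$. This is how \cite[Theorem 7.3]{La1} is obtained.

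For Part 1, note that the orbit count is made separately over each connected open semialgebraic cone of real parameters of nonzero discriminant; see \cite[Proposition 5.4]{La1}. Here a cone is a set stable under $b\mapsto\lambda\cdot b$ for $\lambda>0$. The main term is proportional to the volume of the truncated cone. So the bound $3$ holds for the $b$ in any open semialgebraic cone. By uniform continuity, $\{h\le1\}$ is covered by finitely many sets $\{b\in\Omega_j:\hgt(b)\le t_j\}$, with $\Omega_j$ such cones, whose total volume exceeds that of $\{h\le1\}$ by as little as we wish. Sum over $j$.
\end{proof}

Part 1 is needed only for the constants $3/2$ and $3$ in Theorem \ref{thm:rank}. The finiteness of the average rank uses just Theorem \ref{thm:laga}.

\section{Integral models}\label{sec:models}

\subsection{Vanishing coefficients}

We say that $F$ \emph{reaches} a monomial $m$ if $F_{m'}\ne0$ for some $m'\preceq m$.

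\begin{lemma}\label{lem:reach}
Let $F\in\cV(\Q)$. If $g=3$, then $F$ reaches $1111$ and $0002$. If $g=4$, then $F$ reaches
\[
\text{\rm(a) }222,\qquad\text{\rm(b) }113,\qquad\text{\rm(c) }024,\qquad\text{\rm(d) }033\text{ or }004,\qquad\text{\rm(e) }014\text{ or }111 .
\]
\end{lemma}
\begin{proof}
A quartic that does not reach $1111$ is divisible by $x_2$. One that does not reach $0002$ is singular at $e_0$.

Let $g=4$. We work over $\bar\Q$ and let $P$ be the singular point. Whenever $P=e_0$, we can write $F=x_0Q+K$ with $Q=K=0$ smooth. Suppose in turn that each assertion fails.

(a) Then $F=x_3q_3+x_4q_4$ with $q_3,q_4$ quadratic. The cubic contains the plane $x_3=x_4=0$, and is singular at the common zeros of $q_3,q_4$ on it. So the plane contains $P$, and its lines through $P$ form a line contained in $C_F$. This is absurd.

(b) Then $F=x_4q(x_0,x_1)+G$ with $G\in(x_2,x_3,x_4)^2$. Every zero of $q$ on the line $x_2=x_3=x_4=0$ is singular. After a substitution in $x_0,x_1$ we may therefore assume that $q=x_1^2$ and $P=e_0$. Now $Q$ does not involve $x_1$ and $K(e_1)=0$, so $C_F$ is singular at $e_1$.

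(c) Then $P=e_0$ and $Q$ involves only $x_3,x_4$, so it has rank at most $2$.

(d) Then $P=e_0$ and $x_4$ divides $Q$, so again the rank is at most $2$.

(e) Then $P=e_0$, the form $Q$ does not involve $x_1$, and $K(e_1)=0$, as in (b).
\end{proof}

\subsection{Special forms}

Call $F$ \emph{special} if $F_m=0$ whenever $m(r)<0$. The forms $F_b$ are special.

For $g=3$, the monomials with $m(r)<0$ are those with $m\preceq0111$, and the monomials with $m(r)=0$ are $0002$ and $1111$. For $g=4$, the monomials with $m(r)<0$ are those lying $\preceq$ one of
\begin{equation}\label{eq:neg}
004,\qquad 023,\qquad 122,
\end{equation}
and those with $m(r)=0$ are $014$, $033$, $113$, $222$. We call the $F_m$ with $m(r)=0$ the \emph{leading coefficients}. By Lemma \ref{lem:reach}, they are all nonzero when $F\in\cV(\Q)$ is special.

A pair $(\lambda,\gamma)$ is \emph{$M$-bounded} if $\lambda\in\Q^\times$ has numerator and denominator at most $M$ in absolute value, and $\gamma$ is an integral $n\times n$ matrix with $0<|\det\gamma|\le M$. No bound is imposed on the entries of $\gamma$. The composite of an $M$-bounded and an $M'$-bounded pair is $MM'$-bounded.

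\begin{proposition}\label{prop:normal}
There is a constant $k\ge1$ with the following property. Let $A\ge2$ and $T\ge1$, and let $F$ be a special minimal model with $|F_m|\le AT^{m(r)}$ for all $m$. Then $F=\lambda F_b\circ\gamma$ for some $b\in\cE_{\min}$ with $\hgt(b)\le A^kT$ and some $A^k$-bounded pair $(\lambda,\gamma)$.
\end{proposition}
\begin{proof}
First let $F$ be the universal special form. Its coefficient ring $\mathcal R$ is the polynomial ring over $\Z[1/30]$ in the $F_m$ with $m(r)\ge0$, with the leading coefficients inverted. Give $F_m$ degree $m(r)$ and $x_i$ degree $-r_i$. We claim that $F=\lambda F_b\circ\gamma$, with $\lambda\in\mathcal R^\times$, $\gamma\in\GL_n(\mathcal R)$, and $p_i\in\mathcal R$ homogeneous of degree $i$. All substitutions below respect the grading.

Let $g=4$. Rescale $F$, $x_3$, $x_0$, $x_4$, in that order, so that $F_{222}$, $F_{113}$, $F_{033}$, $F_{014}$ become $1,-1,1,-1$. Then $F=x_0Q+K$ with $Q=x_3^2-x_1x_4+x_4\ell(x_2,x_3,x_4)$ and $\ell$ linear. The substitution $x_1\mapsto x_1+\ell$ makes $Q=x_3^2-x_1x_4$. Now
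\[
K(x^2,y,x,1)=y^3-x^5+\sum_{3i+5j<15}a_{ij}x^iy^j .
\]
Adding a linear polynomial in $x$ to $y$ removes the terms $xy^2$ and $y^2$. A translation of $x$ then removes $x^4$. These changes are induced by unipotent substitutions in $x_1,\dots,x_4$ that preserve $Q$. At this point $F-F_b$ is the product of $Q$ and a linear form in $x_1,\dots,x_4$, for a suitable $b$, and we absorb that linear form into $x_0$.

If $g=3$, rescale $F$ and $x_2$ so that $F(y,x,1)=y^3-x^4+\sum_{3i+4j<12}a_{ij}x^iy^j$. Then remove $xy^2$, $y^2$ and $x^3$ in the same way. This proves the claim.

Now specialize to the given $F$. Let $N$ be $30$ times the absolute value of the product of its leading coefficients, so that $N\le30A^4$. The denominators of the $p_i$ and of the entries of $\gamma$ divide a fixed power of $N$. Since $\lambda$ and $\det\gamma$ come from units of $\mathcal R$, their numerators and denominators are at most $A^{O(1)}$. By homogeneity, $|p_i|\le A^{O(1)}T^i$. Replace $b$ by $N^j\cdot b$ using \eqref{eq:scale}, and then multiply $\gamma$ by $N^{j'}$, for fixed large $j,j'$. After adjusting $\lambda$, this gives the assertion with $b\in\cE$ in place of $b\in\cE_{\min}$.

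Finally write $b=q\cdot b'$ with $b'\in\cE_{\min}$ and $q$ a positive integer. Since $F$ is minimal and $F_{b'}$ is a model of the same curve, \eqref{eq:phi} and \eqref{eq:scale} give
\[
\varphi(F)\le\varphi(F_{b'})=q^{-2d/n}\varphi(F_b)\le q^{-1}A^{O(1)}\varphi(F).
\]
So $q\le A^{O(1)}$. By \eqref{eq:scale}, $F_b$ is obtained from $F_{b'}$ by a $q^{O(1)}$-bounded pair, and we may replace $b$ by $b'$.
\end{proof}

\section{Counting}\label{sec:counting}

\subsection{Averaging}

For $w\in\R^n$ define
\begin{gather*}
\Bx(w)=\{F\in V(\Z): |F_m|\le e^{m(w)}\text{ for all }m\},\\
\rho(w)=\sum_{i<j}(w_j-w_i),\qquad E(w)=\sum_m\max(m(w),0)-\rho(w).
\end{gather*}
Then $\#\Bx(w)\cdot e^{-\rho(w)}\ll e^{E(w)}$. The function $E$ is convex and positively homogeneous on $\R^n$, hence subadditive. Let $c$ be a large constant, and put
\[
S=\tfrac nd\log(cX)=2\log T+O(1),\qquad W=\{w: w_0\le\dots\le w_{n-1},\ \sigma(w)=S\}.
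\]

\begin{lemma}\label{lem:average}
Every $C\in\cC(X)$ has a minimal model in $\Bx(w)$ for some $w\in W$. For $\cS\subset\cC(X)$, let $W_{\cS}$ be the set of $w\in W$ such that $\Bx(w)$ contains a minimal model of a curve in $\cS$. Then
\[
\#\cS\ll\int_{W_{\cS}}e^{E(w)}\,dw .
\]
\end{lemma}
\begin{proof}
Let $\Gamma=\SL_n(\Z)$. By Lemma \ref{lem:KN} there is a constant $c'$ such that, for each minimal model $F$ of a curve in $\cC(X)$, the set $\{\gamma\in\SL_n(\R):\|F\circ\gamma\|\le c'X\}$ contains a left translate of a fixed neighbourhood of the identity. The stabilizer of $F$ in $\Gamma$ is finite by stability, so it has bounded order by Minkowski's theorem.

Let $N(\gamma)$ be the number of minimal models $F$ of curves in $\cS$ with $\|F\circ\gamma\|\le c'X$. This function is left $\Gamma$-invariant. Unfolding one $\Gamma$-orbit for each curve gives
\[
\#\cS\ll\int_{\Gamma\backslash\SL_n(\R)}N(\gamma)\,d\gamma .
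\]

Cover the quotient by a Siegel set of elements $\gamma=ua\kappa$. Here $u$ is upper unipotent and bounded, $\kappa$ is orthogonal, and $a=\diag(a_i)$ satisfies $a_i\ge\frac{\sqrt3}2a_{i+1}>0$. Since $a^{-1}ua$ is bounded, $\|F\circ\gamma\|\le c'X$ implies $\|F\circ a\|\ll X$. Put
\[
w_i=S/n-\log a_i+i-(n-1)/2 .
\]
Then $w\in W$, and $F\in\Bx(w)$ if $c$ is large enough. This gives the first assertion. In these coordinates the Haar measure is a constant multiple of $e^{-\rho(w)}\,du\,dw\,d\kappa$, which gives the second.
\end{proof}

\subsection{The heaviest part of the cusp}

Put $D(w)=|w-\frac S2r|$. The next proposition is the heart of the paper.

\begin{proposition}\label{prop:LP}
Let $w\in W$ be such that $\Bx(w)$ meets $\cV(\Q)$. Then $|w|\ll S$, and at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $E(w)\le(\frac\nu2-1)S$;
\item[\rm(ii)] every form in $\Bx(w)$ is special, and $E(w)\le\frac\nu2S-\frac15D(w)$.
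\end{enumerate}
If $g=3$, then {\rm(i)} can be strengthened to $E(w)\le20S-\eta D'(w)$. Here $\eta>0$ is a constant and $D'(w)$ is the distance from $w$ to the set $\{\frac S3(1,1,1),\frac S7(-3,1,9)\}$.
\end{proposition}

\begin{proof}
A nonzero integer has absolute value at least $1$, and $w$ is nondecreasing. So if a form in $\Bx(w)$ reaches $m$, then $m(w)\ge0$. In each case below we write $w$ as a nonnegative combination of finitely many fixed vectors with $\sigma>0$, and use the subadditivity of $E$. The bound $|w|\ll S$ follows from these decompositions.

\medskip\noindent\emph{Genus $4$.} The sum of all $m(w)$ is $21\sigma(w)$. Hence
\[
E=21\sigma+E^--\rho,\qquad E^-(w)=\sum_m\max(-m(w),0),\qquad\rho(w)=4(w_4-w_0)+2(w_3-w_1).
\]
Direct calculation gives the following values.
\[
\begin{array}{l|c|c|c|c}
&\sigma&E^-&\rho&E\\ \hline
r=(-4,-1,0,2,5)&2&64&42&64\\
v_1=(-2,0,0,1,2)&1&27&18&30\\
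v_2=(-1,-1,0,2,2)&2&20&18&44\\
v_3=(-1,0,0,1,1)&1&12&10&23\\
v_4=(-1,0,0,0,2)&1&15&12&24\\
v_5=(-2,0,1,1,1)&1&24&14&31\\
v_6=(-2,1,1,1,1)&2&18&12&48\\
e_i\quad(0\le i\le4)&1&0&2i-4&25-2i
\end{array}
\]
Every row except the first has $E\le31\sigma$. So (i) holds whenever $w$ is a nonnegative combination of the $v_j$ and $e_i$. Parts (a), (b), (c) of Lemma \ref{lem:reach} give
\[
w_2\ge0,\qquad2w_1+w_3\ge0,\qquad w_0+w_2+w_4\ge0 .
\]

\emph{Case 1: $2w_0+w_4\ge0$.} If $w_1\ge0$, then $w-\max(0,-w_0)v_4$ has nonnegative coordinates. If $w_1<0$, then
\[
w=(-w_1)v_2+(w_1-w_0)v_4+w_2e_2+(2w_1+w_3)e_3+(2w_0+w_4)e_4 .
\]
Either way (i) holds.

\emph{Case 2: $2w_0+w_4<0$ and $w_1\ge0$.} Part (d) gives $w_0+2w_3\ge0$. Put $\mu=\min(w_3-w_2,w_4-w_3)$. Then
\begin{align*}
w={}&w_1v_6+(w_2-w_1)v_5+\mu v_1+(w_3-w_2-\mu)v_3+(w_4-w_3-\mu)e_4\\
&+\bigl(w_0+\min(2w_3,w_2+w_4)\bigr)e_0 .
\end{align*}
All coefficients are nonnegative, so (i) holds.

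\emph{Case 3: $2w_0+w_4<0$ and $w_1<0$.} By parts (b), (d) and (e), the numbers
\[
s_1=2w_1+w_3,\qquad s_2=w_0+2w_3,\qquad s_3=w_0+w_1+w_4
\]
are nonnegative. With $s_0=-w_1$ we have
\[
w=s_0r+w_2e_2+s_1v_1+s_3e_4+s_2(e_0-e_4).
\]
The inequality $w_3\le w_4$ says that $s_2\le3s_0+s_1+s_3$. We can therefore distribute the last term among the others, using
\[
r+3(e_0-e_4)=v_2,\qquad v_1+(e_0-e_4)=v_3,\qquad e_4+(e_0-e_4)=e_0 .
\]
Thus $w$ is a nonnegative combination of the seven vectors in the next table.
\[
\begin{array}{c|ccccccc}
v&r&v_1&v_2&v_3&e_0&e_2&e_4\\ \hline
E(v)+023(v)&62&29&45&23&26&22&17\\
E(v)+2\cdot122(v)&62&30&42&23&25&25&17\\
31\sigma(v)&62&31&62&31&31&31&31
\end{array}
\]
Here $023(v)$ and $122(v)$ denote $m(v)$ for $m=023$ and $m=122$. The first two rows are subadditive functions, bounded by the third on each of these vectors. So (i) holds if $023(w)\ge0$ or $122(w)\ge0$.

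Otherwise all three monomials in \eqref{eq:neg} are negative at $w$, and every form in $\Bx(w)$ is special. Write $w=\tau r+w'$, where $\tau\ge0$ and $w'$ is a nonnegative combination of the other six vectors. Put $R=\sigma(w')=S-2\tau$. Those six vectors satisfy $E\le30\sigma$ and $|\cdot|\le2\sigma$. Therefore
\[
E(w)\le64\tau+30R=32S-2R,\qquad D(w)=|w'-\tfrac R2r|\le5R,
\]
and (ii) holds.

\medskip\noindent\emph{Genus $3$.} Now $E=20\sigma+E^--2(w_2-w_0)$, and Lemma \ref{lem:reach} gives $w_1\ge0$ and $3w_0+w_2\ge0$.

If $w_0\ge0$, then $E(w)=20S-2(w_2-w_0)$, which gives the strong form of (i).

Suppose that $w_0<0\le w_0+3w_1$, and let $u=(-3,1,9)$. Then $w=\tau u+se_1+s'e_2$ with $\tau,s,s'\ge0$, and $w_1\le w_2$ says that $s\le8\tau+s'$. So $w$ is a nonnegative combination of $u$, $(-1,3,3)$, $(0,1,1)$ and $e_2$. On these vectors $(\sigma,E)$ takes the values $(7,140)$, $(5,96)$, $(2,38)$ and $(1,18)$. Thus $E=20\sigma$ on $u$ and $E<20\sigma$ on the others, which again gives the strong form of (i).

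Finally, if $w_0+3w_1<0$, then every form in $\Bx(w)$ is special. We have $w=\tau r+w'$ with $\tau=-w_0$ and $w'=w_1e_1+(3w_0+w_2)e_2$. With $R=\sigma(w')$ we get $E(w)\le42\tau+20R=21S-R$ and $D(w)\le5R$. So (ii) holds.
\end{proof}

\subsection{A uniformity estimate}

Let $M$ be a positive integer. For $b\in\Z^{2g}$, let $\kappa_M(b)\le1$ be the least value of $|\lambda||\det\gamma|^{d/n}$ over the $M$-bounded pairs for which $\lambda F_b\circ\gamma$ is integral. It depends only on $b$ modulo $M!$. Put
\[
h_M(b)=\max\Bigl(\hgt(b)/M,\ \bigl(\kappa_M(b)\varphi(F_b)\bigr)^{n/2d}\Bigr).
\]
By \eqref{eq:scale}, on each class modulo $M!$ the function $h_M$ is the restriction of a height function. Moreover $h_M((-1)\cdot b)=h_M(b)$. Define
\[
\cB_M(X)=\{b\in\cE_{\min}:h_M(b)\le T\},
\]
and let $\cC_M(X)$ be the set of isomorphism classes of the $C_b$ with $b\in\cB_M(X)$. The sets $\cC_M(X)$ increase with $M$, and they lie in $\cC(X)$ by \eqref{eq:phi}.

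\begin{proposition}\label{prop:tail}
There is $\delta\in(0,1]$ such that, uniformly in $M$ and $X$,
\[
\#\bigl(\cC(X)\setminus\cC_M(X)\bigr)\ll T^\nu M^{-\delta}+T^{\nu-2}(\log T)^4 .
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:average} to $\cS=\cC(X)\setminus\cC_M(X)$. The $w\in W_{\cS}$ that satisfy Proposition \ref{prop:LP}(i) lie in a region of volume $O(S^4)$, so they contribute $O(T^{\nu-2}(\log T)^4)$.

Let $w\in W_{\cS}$ satisfy (ii), and let $F\in\Bx(w)$ be a minimal model of a curve in $\cS$. Then $F$ is special, and
\[
|F_m|\le e^{m(r)S/2+dD(w)}\le AT^{m(r)}\quad\text{for some }A\text{ with }2\le A\ll e^{4D(w)}.
\]
If $A^k\le M$, Proposition \ref{prop:normal} would place $C_F$ in $\cC_M(X)$. Hence $D(w)\ge\frac1{4k}\log M-O(1)$. These $w$ contribute at most a constant times
\[
T^\nu\int_{D(w)\ge\frac1{4k}\log M-O(1)}e^{-D(w)/5}\,dw\ll T^\nu M^{-1/(40k)}.\qedhere
\]
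\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $M$. On each class modulo $M!$, the condition $h_M\le T$ defines the weighted dilate of a fixed bounded region. By homogeneity the boundary of this region has measure zero. The number of nonzero $b$ with $\hgt(b)\le MT$ that are non-minimal at some prime $q>q_0$ is
\begin{equation}\label{eq:sieve}
\ll(MT)^\nu\sum_{q>q_0}q^{-\nu}.
\end{equation}
A proper closed subset of $\mathbb A^{2g}$ contains $O_M(T^{\nu-1})$ of the points in question. Counting lattice points in congruence classes and letting $q_0\to\infty$, we get $\#\cB_M(X)\sim2\alpha_MT^\nu$ for some $\alpha_M>0$. Lemma \ref{lem:two} then gives
\[
\#\cC_M(X)\sim\alpha_MT^\nu .
\]
The $\alpha_M$ increase with $M$. By Proposition \ref{prop:tail} they are bounded, and $\#\cC(X)\sim c_gT^\nu$ with $c_g=\lim\alpha_M$. Here $T^\nu$ is $X^{63/4}$ or $X^{160/3}$.

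Let $\cS$ be the set of curves in $\cC(X)$ not isomorphic to any $C_b$. Letting $M\to\infty$ in Proposition \ref{prop:tail} gives $\#\cS\ll T^{\nu-2}(\log T)^4$, which is the stated bound for $g=4$. By Proposition \ref{prop:normal}, no $w\in W_{\cS}$ satisfies Proposition \ref{prop:LP}(ii). So for $g=3$, the strong form of (i) and Lemma \ref{lem:average} give $\#\cS\ll e^{20S}\ll X^{15}$.
\end{proof}

Write $s(C)=\dim_{\F_2}\Sel_2J_C$, so that $\rk J_C(\Q)\le s(C)$. We need the usual crude bound for an individual curve.

\begin{lemma}\label{lem:crude}
For $C\in\cC(X)$ we have $s(C)\ll\log X$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:average} and the bound $|w|\ll S$, the curve has a model $F$ with $\|F\|\le X^{O(1)}$. The set $\cV$ is constructible in $V_\Q$. By spreading out from generic points and noetherian induction, it is a finite union of sets $Y_j\setminus\{f_j=0\}$ with the following properties: $Y_j$ is closed, $f_j\in\Z[V]$, and the curves $C_F$ extend to a smooth proper family over the locus $f_j\neq0$ in the closure of $Y_j$ in $V_\Z$. So $C$ has good reduction away from a positive integer $N=|f_j(F)|\le X^{O(1)}$.

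The field $L=\Q(J_C[2])$ has bounded degree and is unramified at the primes not dividing $2N$. The logarithms of its discriminant and class number are therefore $O(\log2N)$. By Kummer theory, the quadratic characters of $L$ unramified outside $2N\infty$ form a space of dimension $O(\log2N)$. Restriction to $L$ maps $\Sel_2J_C$, with kernel of bounded order, into the sum of $2g$ copies of this space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Fix a power $M_0$ of $2$. We first bound the contribution of the curves outside $\cC_{M_0}(X)$.

Let $M$ be a power of $2$ with $M_0\le M\le T$. By Proposition \ref{prop:tail}, the set $\cS_M=\cC_{2M}(X)\setminus\cC_M(X)$ has $O(T^\nu M^{-\delta})$ elements. Each of them is a $C_b$ with $\hgt(b)\le2MT$, so Theorem \ref{thm:laga} gives
\[
\sum_{C\in\cS_M}2^{s(C)}\ll(MT)^\nu .
\]
Apply the inequality $s\le a+2^{s-a}$ with $a=(\nu+1)\log_2M$. We obtain
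\[
\sum_{C\in\cS_M}s(C)\ll T^\nu\bigl(M^{-\delta}\log M+M^{-1}\bigr)\ll T^\nu M^{-\delta/2}.
\]
Only $O(T^{\nu-\delta})$ curves outside $\cC_{M_0}(X)$ lie in none of these sets $\cS_M$. By Lemma \ref{lem:crude} they contribute $o(T^\nu)$. Summing over $M$,
\begin{equation}\label{eq:ranktail}
\limsup_{X\to\infty}T^{-\nu}\sum_{C\in\cC(X)\setminus\cC_{M_0}(X)}s(C)\ll M_0^{-\delta/2}.
\end{equation}
Together with Theorem \ref{thm:laga}, the case $M_0=1$ already shows that the average rank is finite.

Now apply Proposition \ref{prop:local}(1) to $h_{M_0}$ on congruence classes that determine $b$ modulo $M_0!$ and impose minimality at the primes up to $q_0$. By \eqref{eq:sieve}, dropping minimality at larger primes increases the number of parameters by a proportion that tends to $0$ as $q_0\to\infty$. Hence
\[
\sum_{b\in\cB_{M_0}(X)}\#\Sel_2J_b\le(6\alpha_{M_0}+o(1))T^\nu .
\]
By Lemma \ref{lem:two}, each curve with parameter outside $Z$ occurs twice in this sum. The parameters in $Z$ contribute $O_{M_0}(T^{\nu-1}\log T)$ to the sum of $s(C)$. Since $s\le2^s/2$ for integers $s\ge0$, we get
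\[
\sum_{C\in\cC_{M_0}(X)}s(C)\le\bigl(\tfrac32\alpha_{M_0}+o(1)\bigr)T^\nu .
\]
Add \eqref{eq:ranktail}, divide by $\#\cC(X)\sim c_gT^\nu$, and let $M_0\to\infty$. This gives the bound $3/2$. The bounded function $\min(A,\#\Sel_2J_C)$ is treated in the same way, with Proposition \ref{prop:tail} in place of \eqref{eq:ranktail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The upper bound $O(X^{15})$ is part of Theorem \ref{thm:count}. It remains to produce $\gg X^{15}$ curves in $\mathcal U$ of height at most $X$ that have a rational point and rank at most $2$. We use the family of type $E_7$,
\[
y^3=x^3y+p_{10}x^2+x(p_2y^2+p_8y+p_{14})+p_6y^2+p_{12}y+p_{18}.
\]
Its smooth members are the quartics with a marked ordinary flex, so it dominates $M_3$. Two members are isomorphic as pointed curves exactly when they differ by $p_i\mapsto\mu^{i/2}p_i$ with $\mu\in\Q^\times$ \cite[Proposition 5.1]{RT}.

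There are $\asymp Y^{70}$ integral parameters with $|p_i|\le Y^i$. The variables $x,y$ have weights $4,6$ and the equation has weight $18$. So by \eqref{eq:phi}, the corresponding curves have height $O(Y^{18-40/3})=O(Y^{14/3})$.

The average of $\#\Sel_2$ in this family is at most $6$ \cite[Theorem 1.3]{La2}. The rank is therefore at most $2$ on a set of lower density at least $1/4$. A set of positive lower density remains after we discard the curves outside $\mathcal U$ and the parameters with $\gcd(p_2,p_6)>A$, for a large constant $A$. If two remaining parameters differ by $\mu$, then the numerator and denominator of $\mu$ are at most $A$. A quartic has at most $24$ flexes, so each curve occurs $O(1)$ times. Now take $Y$ to be a small multiple of $X^{3/14}$.
\end{proof}

\section{Applications to rational points}\label{sec:points}

For $g=3$, a positive proportion of the $b\in\cE$ satisfy $C_b(\Q)=\{P_\infty\}$ \cite[Theorem 1.4]{La1}. We prove the analogue for $g=4$, by the $2$-adic method of \cite{PS}.

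\begin{proposition}\label{prop:PS}
Let $g=4$. There is a congruence class $U\subset\cE$ in which the $b$ with $C_b(\Q)=\{P_\infty\}$ have lower relative density at least $3/8$.
\end{proposition}
\begin{proof}
Let $b_0$ correspond to $y^3=x^5-y+x+1$, and let $b\equiv b_0\pmod2$. The reduction of $C_b$ modulo $2$ has the affine equation
\[
f=y^3+y+x^5+x+1=0 .
\]
Both partial derivatives vanish only at $(1,1)$, which is not on the curve. So $C_b$ has good reduction, and $P_\infty$ is its only point over $\F_2$.

\emph{The image of the logarithm.} The differentials $h\,dx/f_y$ with $h=x^2,y,x,1$ form a basis of the regular differentials. The analogous expressions give a basis $\omega=(\omega_1,\dots,\omega_4)$ over $\Z_2$. In characteristic $2$ the Cartier operator sends $h$ to $(\partial_x\partial_y(fh))^{1/2}$ \cite{SV}. Here it acts by
\[
x\mapsto y+1,\qquad y\mapsto x^2+1,\qquad x^2\mapsto0,\qquad1\mapsto0 .
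\]
It is nilpotent, so the reduction has $2$-rank $0$ and $\#J_b(\F_2)$ is odd.

Let $\log\colon J_b(\Q_2)\to\Q_2^4$ be the logarithm defined by $\omega$, and let $\Lambda$ be its image. Then $\Lambda$ is also the image of the kernel of reduction, which is the formal group evaluated on $2\Z_2^4$. The logarithm maps the subgroup $4\Z_2^4$ of the formal group onto $4\Z_2^4$, and the quotient by this subgroup is killed by $2$. Therefore
\begin{equation}\label{eq:lattice}
4\Z_2^4\subset\Lambda\subset2\Z_2^4 .
\end{equation}
For nonzero $v\in\Q_2^4$, let $[v]\in\Lambda/2\Lambda$ be the class of a generator of $\Lambda\cap\Q_2v$.

\emph{The image of the curve.} The function $t=y/x^2$ is a local parameter at $P_\infty$ over $\Z_2$, and identifies $C_b(\Q_2)$ with $2\Z_2$. Write $\omega=\sum_{j\ge0}a_jt^j\,dt$ with $a_j\in\Z_2^4$. The differential $\omega_1$ does not vanish at $P_\infty$ modulo $2$, and $\omega_2=t\omega_1$. So $a_0$ and $a_1$ are independent modulo $2$. If $t(P)=2z$, then $\log(P-P_\infty)=2z\,u(z)$, where
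\[
u(z)=\sum_{j\ge0}\frac{a_j(2z)^j}{j+1}\equiv a_0+a_1z+2a_3z^3\pmod4 .
\]
In particular $u(z)$ is a primitive vector of $\Z_2^4$. By \eqref{eq:lattice}, the module $\Lambda\cap\Q_2u(z)$ is generated by $2u(z)$ or $4u(z)$, according to the class of $u(z)$ modulo $2$. As $2\Lambda\supset8\Z_2^4$, the class $[u(z)]$ depends only on $z$ modulo $4$. Hence the set $I=\{[u(z)]:z\in\Z_2\}$ has at most $4$ elements.

\emph{Selmer elements.} The formal group and the $a_j$ vary continuously with $b$. So $\Lambda$ and $I$ are constant on a class $U=b_0+2^e\Z^8$. For $b\in U$, let $\Sigma_b$ be the preimage of $I\cup\{0\}$ under the surjection $J_b(\Q_2)/2J_b(\Q_2)\to\Lambda/2\Lambda$. Its relative size is at most $5/16$. By Proposition \ref{prop:local}(2), the $b\in U$ for which no nonzero Selmer element localizes into $\Sigma_b$ have lower relative density at least $1-5/8$.

Take such a $b$, and suppose that $P\in C_b(\Q)$ differs from $P_\infty$. Then $\log(P-P_\infty)\neq0$, so $P-P_\infty$ has infinite order. By the Mordell--Weil theorem, $P-P_\infty=2^jP'$ for some $j\ge0$ and some $P'\in J_b(\Q)\setminus2J_b(\Q)$. The class of $P'$ is a nonzero Selmer element. Since $\log P'$ is proportional to some $u(z)$, its class in $\Lambda/2\Lambda$ is either $0$ or $[u(z)]$. So this Selmer element localizes into $\Sigma_b$, a contradiction.
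\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Every $C_b$ has the rational point $P_\infty$, so the first assertion follows from Theorem \ref{thm:count}.

In both genera, the $b\in\cE$ with $C_b(\Q)=\{P_\infty\}$ have positive lower density. This remains true after we discard the $b\in Z$, and the $b=q\cdot b'$ with $b'\in\cE_{\min}$ and $q$ larger than a suitable constant. By Lemma \ref{lem:two}, each isomorphism class then occurs $O(1)$ times. By \eqref{eq:scale},
\[
H(C_b)\le\varphi(F_b)\ll\hgt(b)^{2d/n}.
\]
So for a small constant $\varepsilon>0$, the remaining $b$ with $\hgt(b)\le\varepsilon T$ give $\gg T^\nu$ distinct members of $\cC(X)$ with exactly one rational point. Since $\#\cC(X)\sim c_gT^\nu$, the theorem follows.
\end{proof}

\end{document}
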